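\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\avr}[2]{\mathrm{AVR}^{\mathrm{m}}(#1;#2)}
\newcommand{\St}{\mathrm{St}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\conn}{\mathrm{conn}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\tH}{\widetilde{H}}

\title[Anti-Vietoris--Rips thickenings of spheres]{Anti-Vietoris--Rips thickenings of spheres change \\ homotopy type at every simplex scale}
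\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\small
The anti-Vietoris--Rips thickening $\avr{S^n}{r}$ consists of the probability measures on the round sphere whose atoms are pairwise at least $r$ apart.
For $n\ge2$, Adams, Elchesen, Mallick, and Moy determined its homotopy type when $r>2\pi/3$, and asked whether the homotopy type changes at the edge length of each inscribed regular simplex.
We show that it does, and that it changes at no other scale above $\pi/2$.
We compute the rational homology at every scale $r\ge\pi/2$.
We also show that for $\pi/2<r\le\pi$ the connectivity is exactly $\min\{n,\,2(p-p/\ell)-2\}$, where $p$ is the packing number at scale $r$ and $\ell$ is the least prime factor of $p$.
In particular, the connectivity can rise and fall many times as the scale decreases.
As $r\to0$ it grows at least like $r^{-n}$, and this order is sharp for odd $n$.
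\end{abstract}

\maketitle

\section{Introduction}

What is the shape of the space of all packings of a metric space, if the number of balls is allowed to vary?
For a fixed number of balls, this is the study of configuration spaces of hard spheres~\cite{BBK,KKLS}.
To let the number vary, one can place a mass at the center of each ball, and let a ball disappear when its mass reaches zero.
The result is the \emph{anti-Vietoris--Rips metric thickening} $\avr{X}{r}$ of Adams, Elchesen, Mallick, and Moy~\cite{AEMM}.
Its points are the finitely supported probability measures on $X$ whose atoms are pairwise at distance at least $r$, and its topology comes from optimal transport.

The construction combines Engstr\"om's anti-Rips complex~\cite{Engstrom} with the metric thickenings of~\cite{AAF}.
As $r$ decreases, the thickening grows from $X$ to the contractible space of all finitely supported probability measures.
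Round spheres are the basic example.
Here the graph joining the points at distance at least $r$ is a Borsuk graph, and the topology of the thickening is used in~\cite{AEMM} to obstruct homomorphisms between Borsuk graphs.

Let us recall what is known about $\avr{S^n}{r}$, where $S^n$ has the geodesic metric of diameter $\pi$.
The thickening is $S^n$ for $r>\pi$, and it is homotopy equivalent to $\RP^n$ for $\frac{2\pi}{3}<r\le\pi$~\cite{AEMM}.
The same paper begins the study of the scale $r=\frac{2\pi}{3}$, where the cohomology vanishes in dimensions $2n+2$ and above.
For the circle, Moy~\cite[Chapter~5]{Moy} found every homotopy type: $\avr{S^1}{r}\simeq S^{2k-1}$ for $\frac{2\pi}{2k+1}<r\le\frac{2\pi}{2k-1}$.
For $n\ge 2$, the scales $0<r<\frac{2\pi}{3}$ are left open in~\cite{AEMM}.

There are natural candidates for the scales at which the topology changes.
For $2\le p\le n+2$, let
\[ \theta_p=\arccos\Bigl(-\frac{1}{p-1}\Bigr) \]
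be the distance between the $p$ vertices of an inscribed regular simplex centered at the origin.
These \emph{simplex scales} satisfy $\pi=\theta_2>\theta_3=\frac{2\pi}{3}>\dots>\theta_{n+2}>\frac{\pi}{2}$.
One of the open questions at the end of~\cite{AEMM} asks whether the homotopy type changes at each of them.
Our main result answers this question, and shows that there are no other changes above $\frac\pi2$.

Write $A_1=S^n$ and $A_p=\avr{S^n}{\theta_p}$.
For $\frac\pi2<r\le\pi$, let $p(r)$ be the largest $p\le n+2$ with $r\le\theta_p$.
This is the packing number of $S^n$ at scale $r$~\cite{Rankin}.
Let $\St_j$ be the Stiefel manifold of orthonormal $j$-frames in $\R^{n+1}$.
The symmetric group $\Sigma_p$ acts freely on $\St_{p-1}$ through its standard representation.

\begin{theorem}
\label{thm:main}
Let $n\ge2$.
\begin{enumerate}
\item For $\frac\pi2<r\le\pi$, the inclusion $A_{p(r)}\hookrightarrow\avr{S^n}{r}$ is a homotopy equivalence.
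\item Up to homotopy equivalence, $A_p$ is obtained from $A_{p-1}$ by attaching a $(p-1)$-disk bundle over $\St_{p-1}/\Sigma_p$ along its boundary.
\item No two of $A_1,\ldots,A_{n+2}$ are homotopy equivalent, and $A_{n+2}\not\simeq\avr{S^n}{\frac\pi2}$.
\end{enumerate}
\end{theorem}

We can say a good deal about these homotopy types.
Their connectivity, another subject raised in~\cite{AEMM}, depends on the arithmetic of the packing number.

\begin{theorem}
\label{thm:connectivity}
Let $n\ge2$ and $\frac\pi2<r\le\pi$.
If $\ell$ is the least prime factor of $p=p(r)$, then
\[ \conn\bigl(\avr{S^n}{r}\bigr)=\min\Bigl\{n,\ 2\Bigl(p-\frac p\ell\Bigr)-2\Bigr\}. \]
\end{theorem}

For $n\ge10$, the connectivities of $A_2,\ldots,A_9$ are therefore $0,2,2,6,4,10,6,10$.
Hausmann~\cite{Hausmann} asked whether the connectivity of the Vietoris--Rips complex of a closed manifold is monotone in the scale, and Virk~\cite{Virk} gave a counterexample.
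Theorem~\ref{thm:connectivity} shows that for anti-Vietoris--Rips thickenings, monotonicity fails arbitrarily often on round spheres of large dimension.

Next we describe the rational homology.
Let $\varepsilon_n(q)=1$ for even $n$, and $\varepsilon_n(q)=1+q^n$ for odd $n$.
For $2\le k\le n+2$ with $k\equiv n\pmod 2$, put
\[ P_k(q)=\varepsilon_n(q)\prod_{i=(n+4-k)/2}^{\lfloor n/2\rfloor}\bigl(1+q^{4i-1}\bigr). \]

\begin{theorem}
\label{thm:rational}
Let $n\ge1$.
\begin{enumerate}
\item For $3\le p\le n+2$, we have
\[ \sum_i\dim\tH_i(A_p;\Q)\,q^i=q^{n+1}\Biggl(-1+\sum_{\substack{2\le k\le p\\ k\equiv n\ (\mathrm{mod}\ 2)}}P_k(q)\Biggr). \]
\item The thickening $\avr{S^n}{\frac\pi2}$ has the rational homology of a point if $n$ is even, and of $S^{2n+1}$ if $n$ is odd.
\end{enumerate}
\end{theorem}

So the total Betti number grows to order $2^{n/2}$ as $r$ approaches $\frac\pi2$ from above, and all but at most one of the reduced classes die at $\frac\pi2$.
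We do not determine the homotopy types below $\frac\pi2$, but we can estimate their connectivity.

\begin{theorem}
\label{thm:small}
For each $n\ge1$ there are constants $c_n,c_n'>0$ such that for $0<r\le\pi$ we have $\conn(\avr{S^n}{r})\ge c_nr^{-n}-2$, and, if $n$ is odd, $\conn(\avr{S^n}{r})\le c'_nr^{-n}$.
\end{theorem}

Section~\ref{sec:prelim} fixes notation and filters the thickening by the number of atoms.
The layers of this filtration are disk bundles over configuration spaces of hard spheres.
In Section~\ref{sec:obtuse} we show that at obtuse scales these configuration spaces retract onto Stiefel manifolds.
Section~\ref{sec:main} deduces the first part of Theorem~\ref{thm:rational} and proves Theorem~\ref{thm:main}.
In Section~\ref{sec:connectivity} we let the dimension of the sphere tend to infinity, and obtain Theorem~\ref{thm:connectivity} from the homology of symmetric groups.
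Section~\ref{sec:right} treats the scale $\frac\pi2$, where the complex of disconnected graphs appears; one assertion of Theorem~\ref{thm:main} relies on it.
We prove Theorem~\ref{thm:small} in Section~\ref{sec:small}, and list some remaining problems in Section~\ref{sec:conclusion}.

\section{Preliminaries}
\label{sec:prelim}

\subsection*{Thickenings and connectivity}

Let $X$ be a compact metric space and let $r>0$.
A subset of $X$ is \emph{$r$-separated} if its distinct points are at distance at least $r$.
The space $\avr{X}{r}$ consists of the probability measures $\sum_i\lambda_i\delta_{x_i}$ with $r$-separated support, with the $1$-Wasserstein metric.
Since $X$ is compact, this metric induces the weak topology.
In particular, convex combinations are continuous, so a linear homotopy between continuous maps is continuous whenever it stays in the thickening.

For a space $Y$, we let $\conn(Y)$ be the supremum of the integers $c$ such that $Y$ is $c$-connected.

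\subsection*{The filtration by the number of atoms}

Let $F_k(X;r)\subseteq\avr{X}{r}$ be the subspace of measures with at most $k$ atoms, and let
\[ C_k(X;r)=\{(x_1,\ldots,x_k)\in X^k~|~d(x_i,x_j)\ge r\text{ for }i\ne j\}. \]
We abbreviate these to $F_k$ and $C_k$ when $X$ and $r$ are clear.
The space $C_k$ is compact, it is empty for large $k$, and $\Sigma_k$ acts freely on it.
The following description is standard for spaces of barycenters; see for example~\cite{KallelKaroui}.

The map $(x,\lambda)\mapsto\sum_i\lambda_i\delta_{x_i}$ from $(C_k\times\Delta^{k-1})/\Sigma_k$ to $F_k$ is continuous.
It sends the boundary $(C_k\times\partial\Delta^{k-1})/\Sigma_k$ into $F_{k-1}$, and it sends the rest bijectively onto $F_k\setminus F_{k-1}$.
A continuous bijection from a compact space to a Hausdorff space is a homeomorphism.
Hence, by induction, $F_k$ is compact and is the adjunction space
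\begin{equation}
\label{eq:pushout}
F_k=F_{k-1}\ \cup_{(C_k\times\partial\Delta^{k-1})/\Sigma_k}\ (C_k\times\Delta^{k-1})/\Sigma_k .
\end{equation}
The attached space is a $(k-1)$-disk bundle over $C_k/\Sigma_k$, whose orientation character is the sign.
It follows that $F_{k-1}\hookrightarrow F_k$ is a cofibration and that the pair $(F_k,F_{k-1})$ is $(k-2)$-connected.
For any coefficient ring $R$, the Thom isomorphism gives
\begin{equation}
\label{eq:thom}
H_i(F_k,F_{k-1};R)\cong H_{i-k+1}(C_k/\Sigma_k;R^{\sgn}).
\end{equation}
When $X=S^n$, the spaces $C_k$ and $C_k/\Sigma_k$ are compact and semialgebraic, and hence are finite polyhedra.
Then~\eqref{eq:pushout} shows that $F_k$ is a compact absolute neighborhood retract with finitely generated homology.

\subsection*{Stiefel manifolds}

For $0\le j\le n+1$, the manifold $\St_j$ is closed and $(n-j)$-connected, and it has dimension $j(2n+1-j)/2$.
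Suppose $2\le k\le n+2$ and $k\equiv n\pmod 2$.
Then $\St_{k-2}=\SO(n+1)/\SO(n+3-k)$ is a quotient by an odd orthogonal group.
It is classical that its rational Poincar\'e polynomial is $P_k(q)$, and that the projection $\SO(n+1)\to\St_{k-2}$ is surjective on rational homology~\cite{MimuraToda}.

The group $\mathrm{O}(j)$ acts on $\St_j$ by changing the frame.
Its action on homology factors through the determinant.
We write $H^-_*(\St_j)$ for the subspace of $H_*(\St_j;\Q)$ on which reflections act by $-1$.
The commuting action of $\SO(n+1)$ makes this subspace a module over the Pontryagin ring $H_*(\SO(n+1);\Q)$.

\begin{lemma}
\label{lem:stiefel}
Let $1\le j\le n+1$ and $c=n+1-j$.
If $c$ is odd, then $H^-_*(\St_j)=0$.
If $c$ is even, then $H^-_*(\St_j)\cong H_{*-c}(\St_{j-1};\Q)$, and this module is generated by one class of degree $c$.
\end{lemma}

\begin{proof}
Let $E\to\St_{j-1}$ be the bundle of orthogonal complements, which is oriented and has rank $c+1$.
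Its sphere bundle $S(E)$ is $\St_j$, and multiplication by $-1$ on $E$ restricts to the reflection of the last vector of the frame.
This involution acts trivially on the homology of the disk bundle $D(E)$.
It acts by $(-1)^{c+1}$ on $H_*(D(E),S(E);\Q)\cong H_{*-c-1}(\St_{j-1};\Q)$.
Taking $(-1)$-eigenspaces in the long exact sequence of the pair gives the stated groups.

If $c$ is even, then $\SO(n+1)\to\St_{j-1}$ is surjective on rational homology.
The pullback of $E$ along this map is the product of $\SO(n+1)$ with one fiber, and it maps to $E$ by the group action.
By naturality of the Thom isomorphism, the class of that fiber generates the module.
\end{proof}

\subsection*{Homology of symmetric groups}

Let $\ell$ be a prime.
Consider the vector space
\[ \mathcal{H}=\bigoplus_{p\ge0}\bigoplus_i H_{i-p}(\Sigma_p;\F_\ell^{\sgn}), \]
where the displayed summand has \emph{weight} $p$ and \emph{degree} $i$.
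Its part of weight $p$ is the reduced homology of the extended power $(E\Sigma_p)_+\wedge_{\Sigma_p}(S^1)^{\wedge p}$.
By~\cite[I.4]{CLM} (see also~\cite[IX.2]{BMMS}), $\mathcal H$ is a free graded-commutative algebra when $\ell$ is odd, and a polynomial algebra when $\ell=2$.
One generator is a class $\iota$ of weight $1$ and degree $1$.
The others are obtained from $\iota$ by admissible sequences of Dyer--Lashof operations.
We need only the following two properties of these generators.
\begin{enumerate}
\item[(DL1)] Every generator other than $\iota$ has weight $w=\ell^j$ for some $j\ge1$, and has degree at least $2(w-w/\ell)$.
\item[(DL2)] For odd $\ell$, the class $\beta Q^1\iota$ is a polynomial generator of weight $\ell$ and degree $2\ell-2$.
\end{enumerate}
To see the bound in (DL1) when $\ell=2$, note that the degree of a nonzero class is at least its weight.
For odd $\ell$, the operation $\beta^\epsilon Q^s$ raises degrees by $2s(\ell-1)-\epsilon$, and it vanishes on classes of degree greater than $2s-\epsilon$.
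So the first operation produces a degree of at least $2\ell-2$, and each later one multiplies the degree by at least $\ell$.

\section{Obtuse configurations retract onto regular simplices}
\label{sec:obtuse}

From now until Section~\ref{sec:small} we take $X=S^n\subseteq\R^{n+1}$.
Configuration spaces of caps on $S^2$ are studied in~\cite{KKLS}, and equivariant retractions onto regular simplices in Euclidean space appear in~\cite{Marshall}.
We need a retraction, in every dimension, that never violates the separation constraint.
We build it from Gram matrices.

The \emph{graph} of a tuple of unit vectors joins $i$ and $j$ when $\langle x_i,x_j\rangle<0$.
If all inner products between different members of the tuple are nonpositive, then the Gram matrix has the form $I-W$, where $W$ is symmetric and nonnegative, with zero diagonal.
Let $\lambda(W)$ denote the largest eigenvalue of $W$.

\begin{definition}
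A \emph{circuit} of size $k\ge2$ is a linearly dependent $k$-tuple of unit vectors with pairwise nonpositive inner products and connected graph.
Let $\cW_k$ be the space of symmetric nonnegative $k\times k$ matrices $W$ with zero diagonal, with $\lambda(W)=1$, and whose positive entries form a connected graph.
\end{definition}

Let $L_k\subseteq\R^k$ be the hyperplane of vectors with coordinate sum zero.
Let $V_k\cong\St_{k-1}$ be the space of linear isometric embeddings $L_k\to\R^{n+1}$, which is empty if $k>n+2$.
The group $\Sigma_k$ acts on $V_k$ through $L_k$, with transpositions acting as reflections.

\begin{lemma}
\label{lem:circuit}
The space of circuits of size $k$ is $\Sigma_k$-equivariantly homeomorphic to $\cW_k\times V_k$.
Every circuit spans a subspace of dimension $k-1$, and satisfies a linear relation with positive coefficients.
\end{lemma}

\begin{proof}
Regard a circuit as the linear map $T\colon\R^k\to\R^{n+1}$ with $Te_i=x_i$.
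The matrix $T^\top T=I-W$ is positive semidefinite and singular, so $W\in\cW_k$.

For any $W\in\cW_k$, the Perron--Frobenius theorem says that $\ker(I-W)$ is spanned by a positive vector.
This line is complementary to $L_k$ and depends continuously on $W$.
Let $\pi_W\colon\R^k\to L_k$ be the projection along it.
The quadratic form $I-W$ is positive definite on $L_k$, so there is a unique positive self-adjoint operator $S_W$ on $L_k$ with $|S_Wv|^2=\langle(I-W)v,v\rangle$.
The linear maps with $T^\top T=I-W$ are exactly the maps $T=US_W\pi_W$ with $U\in V_k$.
This correspondence is continuous in both directions, and it commutes with permutations.
\end{proof}

\begin{proposition}
\label{prop:retract}
Let $\frac\pi2<r\le\pi$ and $k\ge2$.
The space $C_k(S^n;r)$ is nonempty if and only if $k\le p(r)$.
In that case it has a $\Sigma_k$-equivariant deformation retraction onto the space of centered regular simplices, which is a copy of $V_k$.
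\end{proposition}

\begin{proof}
Put $a=-\cos r>0$, so that $C_k$ is defined by the inequalities $\langle x_i,x_j\rangle\le-a$.

Every $x\in C_k$ is affinely independent.
Otherwise we could write $u=\sum_{i\in I}\alpha_ix_i=\sum_{j\in J}\beta_jx_j$ with positive coefficients and with $I$ and $J$ disjoint and nonempty.
This would give $|u|^2=\sum_{i,j}\alpha_i\beta_j\langle x_i,x_j\rangle<0$.
Hence the point $z$ of the affine hull of $x$ that is nearest to the origin depends continuously on $x$.
The vectors $y_i=x_i-z$ are distinct and orthogonal to $z$, and they have a common length $\rho>0$.
For $s\in[0,1]$, define
\[ x_i(s)=\frac{y_i+sz}{\sqrt{\rho^2+s^2|z|^2}},\qquad\text{so that}\qquad\langle x_i(s),x_j(s)\rangle=\frac{\langle y_i,y_j\rangle+s^2|z|^2}{\rho^2+s^2|z|^2}. \]
Since $\langle y_i,y_j\rangle<\rho^2$ for $i\ne j$, this inner product is nondecreasing in $s$.
As $x(1)=x$, we have $x(s)\in C_k$ for all $s$.
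The affine hull of $x(0)$ contains the origin, so $x(0)$ is a circuit.
If $x$ was already a circuit, then $z=0$ by Lemma~\ref{lem:circuit}.
We have therefore deformation retracted $C_k$ onto its subspace of circuits.

By Lemma~\ref{lem:circuit}, this subspace is $\cW_k(a)\times V_k$, where $\cW_k(a)\subseteq\cW_k$ consists of the matrices whose off-diagonal entries are all at least $a$.
Testing such a matrix on the all-ones vector gives $1=\lambda(W)\ge(k-1)a$.
So if $C_k$ is nonempty, then $r\le\theta_k$ and $k\le n+2$; that is, $k\le p(r)$.

Conversely, suppose that $k\le p(r)$.
The matrix $W^*$ with all off-diagonal entries equal to $\frac1{k-1}$ then lies in $\cW_k(a)$, and $\{W^*\}\times V_k$ is the space of centered regular simplices.
For $W\in\cW_k(a)$, put $W_s=(1-s)W+sW^*$.
The largest eigenvalue is a convex function, so $0<\lambda(W_s)\le1$.
Hence $W_s/\lambda(W_s)\in\cW_k(a)$, and this path retracts $\cW_k(a)$ to $W^*$.
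Both deformations commute with permutations.
\end{proof}

Now suppose that $\frac\pi2<r'\le r\le\theta_p$.
By Proposition~\ref{prop:retract}, the inclusion $C_k(S^n;r)\hookrightarrow C_k(S^n;r')$ is an equivariant homotopy equivalence for each $k\le p$.
Applying the gluing lemma for adjunction spaces (see~\cite[Chapter~5]{tomDieck}) to~\eqref{eq:pushout}, one layer at a time, shows that
\begin{equation}
\label{eq:constant}
F_p(S^n;r)\hookrightarrow F_p(S^n;r')\quad\text{is a homotopy equivalence.}
\end{equation}
In particular $A_p=F_p(S^n;\theta_p)\simeq F_p(S^n;r')$.
Moreover, we may replace $C_k$ by $V_k$ in~\eqref{eq:thom}.

\section{The homotopy type changes at every simplex scale}
\label{sec:main}

In this section we fix a scale $\frac\pi2<r\le\theta_{n+2}$ and write $F_p=F_p(S^n;r)\simeq A_p$.
Note that $F_1=S^n$.
The space $A_2$ consists of the measures supported on antipodal pairs, so it is an interval bundle over $\RP^n$.
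We first show that the triangles kill the original sphere.

\begin{lemma}
\label{lem:null}
For $3\le p\le n+2$, the inclusion $S^n\hookrightarrow A_p$ is nullhomotopic.
If $n\ge2$, then $A_p$ is simply connected.
\end{lemma}

\begin{proof}
We begin in $\avr{S^1}{\frac{2\pi}3}$, with $S^1=\R/2\pi\Z$.
Let $d_x$ be the line segment from $\delta_x$ to $\delta_{x+\pi}$, which we call a diameter.
Sliding one endpoint shows that the segment from $\delta_x$ to $\delta_{x+2\pi/3}$ is homotopic, relative to its endpoints, to $d_x$ followed by a clockwise arc of length $\frac\pi3$.
Rotating a diameter shows that an arc followed by a diameter is homotopic to a diameter followed by the antipodal arc.
Thus the boundary of the triangle with vertices $\delta_0,\delta_{2\pi/3},\delta_{4\pi/3}$ is homotopic to $d_0\,d_\pi\,d_0$ followed by a clockwise arc of length $\pi$.
The path $d_\pi$ is the reverse of $d_0$, and the triangle lies in the thickening.
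So the arc from $0$ to $\pi$ is homotopic to $d_0$, relative to its endpoints.

Fix $e\in S^n$.
For each unit vector $u\perp e$, push this homotopy forward by the isometric embedding $s\mapsto(\cos s)e+(\sin s)u$.
This deforms all of the meridians from $e$ to $-e$ onto the single segment from $\delta_e$ to $\delta_{-e}$, continuously in $u$ and with fixed endpoints.
Hence $S^n\hookrightarrow A_3\subseteq A_p$ is nullhomotopic.

For $n\ge2$, the group $\pi_1(F_2)\cong\pi_1(\RP^n)$ is generated by a diameter followed by a meridian, and we have just contracted this loop in $F_3$.
Since $(F_p,F_2)$ is $1$-connected, $F_p$ is simply connected.
\end{proof}

For $p\ge3$ and any coefficients, Lemma~\ref{lem:null} gives short exact sequences
\begin{equation}
\label{eq:sphere}
0\to\tH_i(F_p)\to H_i(F_p,S^n)\to\tH_{i-1}(S^n)\to0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:rational}(1)]
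We use rational coefficients.
For $k\ge2$, the homology of $(F_k,F_{k-1})$ is that of $(V_k\times\Delta^{k-1},V_k\times\partial\Delta^{k-1})/\Sigma_k$, and this identification respects the action of $\SO(n+1)$.
A transposition acts on $V_k$ as a reflection and reverses the orientation of $\Delta^{k-1}$.
Hence $H_*(F_k,F_{k-1})\cong H^-_{*-k+1}(\St_{k-1})$.
Apply Lemma~\ref{lem:stiefel} with $c=n+2-k$.
We find that $H_*(F_k,F_{k-1})$ vanishes if $k\not\equiv n\pmod2$.
Otherwise it has Poincar\'e polynomial $q^{n+1}P_k(q)$, and it is generated over $H_*(\SO(n+1))$ by one class of degree $n+1$.

In particular, $H_n(F_{k-1},S^n)=0$ for every $k$.
So the connecting homomorphism
\[ \partial\colon H_*(F_k,F_{k-1})\to H_{*-1}(F_{k-1},S^n) \]
vanishes on the generator.
Since $\partial$ commutes up to sign with the action of $H_*(\SO(n+1))$, it vanishes identically.
Therefore $H_*(F_p,S^n)\cong\bigoplus_{k=2}^pH_*(F_k,F_{k-1})$.
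By~\eqref{eq:sphere}, the Poincar\'e polynomial of $\tH_*(F_p)$ is obtained from this by subtracting $q^{n+1}$.
\end{proof}

The constant term of each $P_k$ is $1$, so we record that
\begin{equation}
\label{eq:nplus1}
H_{n+1}(A_p;\Q)\ne0\quad\text{if $p\ge5$, or if $p=4$ and $n$ is even.}
\end{equation}

Rational homology detects only every second simplex scale.
We detect the others with coefficients in $\F_2$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $p=p(r)$, then $\avr{S^n}{r}=F_p(S^n;r)$ by Proposition~\ref{prop:retract}.
So part~(1) is a case of~\eqref{eq:constant}.
For part~(2), apply~\eqref{eq:pushout} at the scale $\theta_p$.
Here $F_{p-1}\simeq A_{p-1}$, and $C_p$ equivariantly deformation retracts onto $V_p\cong\St_{p-1}$.

For part~(3), let
\[ d_k=\dim V_k+k-1=\tfrac12(k-1)(2n+4-k)\qquad\text{for }2\le k\le n+2. \]
Then $d_2=n+1$ and $d_k-d_{k-1}=n+3-k\ge 1$.
By~\eqref{eq:thom}, the homology of $F_p$ vanishes above degree $d_p$, with any coefficients.
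We claim that for $p\ge3$ it is nonzero in degree $d_p$, with suitable coefficients.

Suppose first that $3\le p\le n+1$.
Since $V_p/\Sigma_p$ is a closed manifold, $H_{d_p}(F_p,F_{p-1};\F_2)\ne0$.
Since $d_p-1>d_{p-1}$, we have $H_{d_p-1}(F_{p-1};\F_2)=0$.
Hence $H_{d_p}(F_p;\F_2)\ne0$.
If $p=n+2$, then $P_{n+2}$ is the Poincar\'e polynomial of $\SO(n+1)$.
So Theorem~\ref{thm:rational}(1) gives a nonzero rational class in degree $n+1+\dim\SO(n+1)=d_{n+2}$.

The top degrees of the homology of $A_1,A_2,A_3,\ldots,A_{n+2}$ are therefore $n,n,d_3,\ldots,d_{n+2}$, where $n<d_3<\dots<d_{n+2}$.
The spaces $A_1=S^n$ and $A_2\simeq\RP^n$ have different fundamental groups.
So no two of these spaces are homotopy equivalent.
Finally, $H_{n+1}(A_{n+2};\Q)\ne0$ by~\eqref{eq:nplus1}.
The corresponding group vanishes at the scale $\frac\pi2$ by Theorem~\ref{thm:rational}(2), which is proved in Section~\ref{sec:right}.
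\end{proof}

\section{The connectivity depends on a prime}
\label{sec:connectivity}

We now vary the dimension of the sphere.
Fix a prime $\ell$, and take homology with coefficients in $\F_\ell$.
By~\eqref{eq:constant}, the groups $H_*(F_p(S^n;r),S^n)$ are canonically independent of $r\in(\frac\pi2,\theta_p]$.
We denote them by $H_*(F_p^n,S^n)$.
Using the equatorial inclusions $S^n\subseteq S^{n+1}$, define
\[ h_i(p;\F_\ell)=\varinjlim_n H_i(F_p^n,S^n). \]
Note that $h_*(1;\F_\ell)=0$.

\begin{lemma}
\label{lem:stable}
Let $2\le p\le n+2$.
The natural maps
\[ H_i(F^n_p,F^n_{p-1})\to H_{i-p+1}(\Sigma_p;\F_\ell^{\sgn})\qquad\text{and}\qquad H_i(F_p^n,S^n)\to h_i(p;\F_\ell) \]
are bijective for $i\le n$ and surjective for $i=n+1$.
\end{lemma}

\begin{proof}
The manifold $V_k$ for $S^n$ is $(n+1-k)$-connected, and the one for $S^{n+1}$ is $(n+2-k)$-connected.
So the inclusion of the first in the second is an $(n+2-k)$-connected map, and the same is true after dividing by the free action of $\Sigma_k$.
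By~\eqref{eq:thom}, the map $H_i(F_k^n,F_{k-1}^n)\to H_i(F_k^{n+1},F_{k-1}^{n+1})$ is bijective for $i\le n$ and surjective for $i=n+1$.
The five lemma and induction on $p$ give the same conclusion for $H_i(F_p^n,S^n)$.
Now let $n$ tend to infinity.
The union of the spaces $V_p$ is contractible, so the union of the spaces $V_p/\Sigma_p$ is a classifying space for $\Sigma_p$.
\end{proof}

The following proposition is the heart of the computation.
We prove it after deducing the theorem.

\begin{proposition}
\label{prop:prime}
Let $p\ge2$.
If $\ell$ does not divide $p$, then $h_*(p;\F_\ell)=0$.
If $\ell$ divides $p$, then the lowest nonzero group $h_i(p;\F_\ell)$ has $i=2(p-p/\ell)-1$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:connectivity}]
By Theorem~\ref{thm:main}(1) it suffices to treat $A_p$.
For $p=2$ we have $A_2\simeq\RP^n$, whose connectivity is $0$, as required.

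Let $p\ge3$, let $\ell_0$ be the least prime factor of $p$, and put $c=2(p-p/\ell_0)-2$.
By~\eqref{eq:sphere} and Lemma~\ref{lem:stable}, we have $\tH_i(A_p;\F_\ell)\cong h_i(p;\F_\ell)$ for all $i\le n$ and all primes $\ell$.
By Proposition~\ref{prop:prime}, these groups vanish for $i\le\min\{n,c\}$.
The integral homology of $A_p$ is finitely generated, so it vanishes in the same range.
Since $A_p$ is simply connected by Lemma~\ref{lem:null}, the Hurewicz theorem gives $\conn(A_p)\ge\min\{n,c\}$.

If $c<n$, then $H_{c+1}(A_p;\F_{\ell_0})\ne0$ by Proposition~\ref{prop:prime}, and so $\conn(A_p)=c$.
If $c\ge n$, then we must find a nonzero homology class in degree $n+1$.
For $p\ge5$, this is~\eqref{eq:nplus1}.
For $p\in\{3,4\}$ we have $c=2$, and hence $n=2$.
The case $p=4$ is again covered by~\eqref{eq:nplus1}.
In the case $p=3$, the space $F_2\simeq\RP^2$ is $\F_3$-acyclic, so $H_3(A_3;\F_3)\cong H_3(F_3,F_2;\F_3)$.
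By Lemma~\ref{lem:stable}, this group surjects onto $H_1(\Sigma_3;\F_3^{\sgn})$, which is nonzero by (DL2).
\end{proof}

To prove Proposition~\ref{prop:prime}, we show that one extra atom and one extra dimension kill every homology class.

\begin{lemma}
\label{lem:cone}
For $p\ge2$, the map $h_*(p-1;\F_\ell)\to h_*(p;\F_\ell)$ is zero.
\end{lemma}

\begin{proof}
A class of degree $i$ is represented by an element of $\tH_i(F_{p-1}(S^n;r))$, for some large $n>i$ and some $\frac\pi2<r\le\theta_p$.
It suffices to show that the inclusion $F_{p-1}(S^n;r)\hookrightarrow F_p(S^{n+1};r')$ is nullhomotopic for some $\frac\pi2<r'\le r$.

Let $e\in S^{n+1}$ be a pole orthogonal to $S^n$.
Choose $0<\eta<\frac\pi2$ with $\cos^2\eta\cos r+\sin^2\eta<0$.
Then choose $\frac\pi2<r'\le r$ with
\[ \cos r'\ge\max\{\cos^2\eta\cos r+\sin^2\eta,\ -\sin\eta\}. \]
Move each atom $x$ along the path $(\cos s)x-(\sin s)e$ for $0\le s\le\eta$.
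The support remains $r'$-separated throughout, and at the end each atom is at distance at least $r'$ from $e$.
The linear homotopy to $\delta_e$ then stays in $F_p(S^{n+1};r')$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:prime}]
Take the direct limit of the long exact sequences of the triples $(F_p^n,F_{p-1}^n,S^n)$.
By Lemmas~\ref{lem:stable} and~\ref{lem:cone}, for $p\ge2$ we obtain short exact sequences
\begin{equation}
\label{eq:short}
0\to h_i(p;\F_\ell)\to H_{i-p+1}(\Sigma_p;\F_\ell^{\sgn})\to h_{i-1}(p-1;\F_\ell)\to0.
\end{equation}
Let $E(t,q)$ be the Poincar\'e series of the algebra $\mathcal H$, with $t$ recording the weight and $q$ the degree.
Put
\[ G(t,q)=1+\sum_{p\ge2}\sum_i\dim h_i(p;\F_\ell)\,t^pq^{i+1}. \]
The sequences~\eqref{eq:short} say that $E=(1+tq)G$ in all weights $p\ge2$, and this equality also holds in weights $0$ and $1$.

If $\ell$ is odd, then $1+tq$ is the series of the exterior algebra on $\iota$.
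So $G$ is the series of the free graded-commutative algebra on the remaining generators.
If $\ell=2$, then the polynomial algebra on $\iota$ contributes the factor $(1-tq)^{-1}=(1+tq)(1-t^2q^2)^{-1}$ to $E$.
So $G$ is the series of the polynomial algebra on $\iota^2$ and the remaining generators.

In both cases, (DL1) shows that each generator contributing to $G$ has weight divisible by $\ell$, and has degree at least $2(1-1/\ell)$ times its weight.
This ratio is attained by a polynomial generator of weight $\ell$, namely $\beta Q^1\iota$ or $\iota^2$.
Therefore the coefficient of $t^p$ in $G$ is zero unless $\ell$ divides $p$, and in that case its lowest term has degree $2(p-p/\ell)$.
\end{proof}

\section{The right-angled scale}
\label{sec:right}

At the scale $\frac\pi2$, a support may break into mutually orthogonal pieces, and Proposition~\ref{prop:retract} no longer applies.
We stratify $A=\avr{S^n}{\frac\pi2}$ according to these pieces, and show that only three strata contribute to the rational homology.
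Throughout this section, $H_c^*$ denotes compactly supported cohomology with rational coefficients.

Let $\mu\in A$.
The components of the graph of $\supp(\mu)$ are mutually orthogonal, and each is either a circuit or linearly independent.
The \emph{type} of $\mu$ is $\tau=(k_1,\ldots,k_b;a)$, where $k_1\le\dots\le k_b$ are the sizes of the circuits and $a$ is the number of remaining atoms.
The remaining atoms are linearly independent.
So $\mu$ has $k=k_1+\dots+k_b+a$ atoms, and they span a subspace of dimension $j=k-b$.
Let $Z_\tau\subseteq A$ be the set of measures of type $\tau$.

\begin{lemma}
\label{lem:strata}
The space $A$ has a finite filtration by closed subspaces, in which each successive difference is a topological disjoint union of sets $Z_\tau$.
\end{lemma}

\begin{proof}
Filter $A$ by the lexicographic order on the triple $(k,j,k-a)$.
The number of atoms $k$ is lower semicontinuous.
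Among measures with a fixed number of atoms, the atoms can locally be labeled continuously, and the rank $j$ is lower semicontinuous.

Now fix both $k$ and $j$.
The orthogonal projection onto the kernel of the Gram matrix then varies continuously.
By Lemma~\ref{lem:circuit}, an entry of this projection is positive if its two indices lie in the same circuit, and is zero otherwise.
So under a small perturbation, the index set of each circuit remains inside the index set of a circuit.
It follows that $k-a$ is lower semicontinuous.
If $k-a$ is fixed as well, then the union of the circuits is unchanged under a small perturbation.
Since their number $b=k-j$ is also fixed, the circuits themselves are unchanged, and the type is locally constant.
\end{proof}

Let $\cP_a$ be the space of symmetric nonnegative $a\times a$ matrices $W$ with zero diagonal and $\lambda(W)<1$, and let $\cP_0$ be a point.
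Apply Lemma~\ref{lem:circuit} to each circuit, and the polar decomposition to the remaining atoms.
This gives a homeomorphism
\begin{equation}
\label{eq:stratum}
Z_\tau\cong\bigl(\cW_{k_1}\times\dots\times\cW_{k_b}\times\cP_a\times\St_j\times\mathring\Delta^{k-1}\bigr)/\Gamma .
\end{equation}
Here $\St_j$ is viewed as the space of isometric embeddings of $L_{k_1}\oplus\dots\oplus L_{k_b}\oplus\R^a$ in $\R^{n+1}$.
The group $\Gamma\subseteq\Sigma_k$ consists of the relabelings that carry circuits to circuits, and it acts on $\St_j$ through $\mathrm O(j)$.
Consequently, $H_c^*(Z_\tau)$ is the $\Gamma$-invariant part of the tensor product of the compactly supported cohomologies of the factors.

\begin{lemma}
\label{lem:vanish}
We have $H_c^*(Z_\tau)=0$ unless $\mu\in Z_\tau$ is supported on a single point, on an antipodal pair, or on an antipodal pair together with one orthogonal point.
\end{lemma}

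\begin{proof}
Suppose that $a\ge2$.
The function $\lambda$ is continuous, homogeneous, and positive on nonzero nonnegative symmetric matrices.
Radial rescaling therefore identifies $\cP_a$ with the closed orthant $[0,\infty)^{\binom a2}$.
This space has no compactly supported cohomology, so $H_c^*(Z_\tau)=0$.

Next, suppose that some circuit has size $m\ge3$.
Radial rescaling identifies $\cW_m$ with $\Delta\setminus N_m$, where $\Delta$ is the simplex on the edges of the complete graph on $m$ vertices, and $N_m$ is the subcomplex of disconnected graphs.
So $H_c^*(\cW_m)\cong\tH^{*-1}(N_m;\Q)$ as representations of $\Sigma_m$.
Sending a graph to its set of components is an equivariant map that gives a homotopy equivalence from $N_m$ to the proper part of the partition lattice~\cite{Vassiliev,BBLSW}.
By a theorem of Stanley~\cite{Stanley}, the reduced complex homology of the latter is $\sgn\otimes\mathrm{Ind}_{\Z/m}^{\Sigma_m}\zeta$, where $\zeta$ is a faithful character of the subgroup generated by an $m$-cycle.
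Since $\zeta$ has order at least $3$, Frobenius reciprocity shows that this representation contains neither the trivial nor the sign representation.
On the other hand, the subgroup $\Sigma_m\subseteq\Gamma$ acts on the cohomology of each remaining factor in~\eqref{eq:stratum} by a sum of trivial and sign representations.
So there are no invariants.

Finally, suppose that two circuits have size $2$, and note that $\cW_2$ is a point.
Interchanging the two points of one circuit has determinant $-1$ on $\St_j$ and reverses the orientation of $\Delta^{k-1}$.
So every invariant class comes from the $(-1)$-eigenspace of reflections on $H^*(\St_j;\Q)$.
Interchanging the two circuits also has determinant $-1$, but it preserves the orientation of $\Delta^{k-1}$.
So every invariant class also comes from the $(+1)$-eigenspace, and hence is zero.

The remaining types have $a\le1$ and at most one circuit, which has size $2$.
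These are the three types in the statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}(2)]
The first two strata in Lemma~\ref{lem:vanish} together form the closed subspace $A_2\simeq\RP^n$.
The third is $Z=(\St_2\times\mathring\Delta^2)/\Sigma_2$.
Apply the long exact sequence of compactly supported cohomology to each step of the filtration in Lemma~\ref{lem:strata}.
This gives
\[ H^*(A,A_2;\Q)\cong H_c^*(A\setminus A_2)\cong H_c^*(Z). \]
The generator of $\Sigma_2$ acts on $\St_2$ as a reflection and reverses the orientation of $\Delta^2$.
So $H^*_c(Z)$ is dual to $H^-_{*-2}(\St_2)$, and we can apply Lemma~\ref{lem:stiefel} with $c=n-1$.

If $n$ is even, then $H_*(A,A_2;\Q)=0$.
In this case $\RP^n$ is rationally acyclic, and hence so is $A$.

If $n$ is odd, then $H_*(A,A_2;\Q)$ is $\Q$ in degrees $n+1$ and $2n+1$, and is zero otherwise.
The reduced rational homology of $A_2$ is spanned by the fundamental class of $S^n$, which dies in $A\supseteq A_3$ by Lemma~\ref{lem:null}.
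So the connecting map $H_{n+1}(A,A_2;\Q)\to H_n(A_2;\Q)$ is an isomorphism, and only the class of degree $2n+1$ remains.
\end{proof}

\section{Thickenings at small scales are highly connected}
\label{sec:small}

If a measure has few atoms, then there is room to add another one.
The available room does not vary continuously, however, since an atom of tiny mass can appear anywhere.
To get around this, we first reweight the atoms so that the light ones vanish.
Deforming a measure by a continuous reweighting of its atoms is the technique of the pumping lemma of Adams, Frick, and Virk~\cite{AFV}.
Our weights depend on the masses of the atoms, whereas theirs depend on the positions.

\begin{proposition}
\label{prop:room}
If a compact metric space $X$ contains $K\ge2$ points at pairwise distances greater than $2r$, then $\avr{X}{r}$ is $(K-2)$-connected.
\end{proposition}

\begin{proof}
By~\eqref{eq:pushout}, the pair $(\avr{X}{r},F_{K-1})$ is $(K-2)$-connected.
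So it suffices to show that the inclusion $F_{K-1}\hookrightarrow\avr{X}{r}$ is nullhomotopic.

Let $y_1,\ldots,y_K$ be the given points.
The closed balls of radius $r$ about them are disjoint.
Choose continuous functions $\phi_j\colon X\to[0,1]$ with disjoint supports, such that $\phi_j=1$ on the $j$-th ball.
Write $s_+=\max(s,0)$.
For $\mu=\sum_i\lambda_i\delta_{x_i}\in F_{K-1}$, let $f(\mu)$ and $g(\mu)$ be the probability measures proportional to
\[ \sum_i\Bigl(\lambda_i-\frac1K\Bigr)_+\delta_{x_i}\qquad\text{and}\qquad\sum_{j=1}^K\Bigl(\frac1K-\int\phi_j\,d\mu\Bigr)_+\delta_{y_j}, \]
respectively.
Since $\mu$ has at most $K-1$ atoms, some $\lambda_i$ exceeds $\frac1K$, and some $\phi_j$ vanishes on $\supp(\mu)$.
So both sums are nonzero.
The map $g$ is continuous because the integrals are.
The map $f$ is continuous because its composition with the quotient map $\coprod_{k<K}C_k\times\Delta^{k-1}\to F_{K-1}$ is continuous.

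Since $\supp(f(\mu))\subseteq\supp(\mu)$, the inclusion is linearly homotopic to $f$.
If $y_j\in\supp(g(\mu))$, then each atom of $\mu$ within distance $r$ of $y_j$ has mass less than $\frac1K$, and so is absent from $f(\mu)$.
Thus $\supp(f(\mu))\cup\supp(g(\mu))$ is $r$-separated, and $f$ is linearly homotopic to $g$.
Finally, $g$ takes its values in the simplex of measures supported on $\{y_1,\ldots,y_K\}$, which lies in $\avr{X}{r}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Choose a maximal set of points of $S^n$ at pairwise distances greater than $2r$.
The closed balls of radius $2r$ about these points cover $S^n$, so there are at least $c_nr^{-n}$ of them.
The lower bound follows from Proposition~\ref{prop:room}, and is trivial if there is only one point.

Now let $n$ be odd.
Multiplication by a unit complex number other than $1$ is a self-map of the polyhedron $C_k$ that has no fixed point and is homotopic to the identity.
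The Lefschetz fixed point theorem gives $\chi(C_k)=0$.
By~\eqref{eq:thom} with coefficients in $\F_2$, we get
\[ \chi\bigl(\avr{S^n}{r}\bigr)=\sum_{k\ge1}(-1)^{k-1}\frac{\chi(C_k)}{k!}=0. \]
So the reduced homology of the thickening is nonzero.
Let $P$ be the largest size of an $r$-separated subset of $S^n$.
Since $\dim C_k\le nk$, the homology vanishes above degree $(n+1)P-1$, as was also shown in~\cite{AEMM}.
Hence the connectivity is less than $(n+1)P$.
The open balls of radius $r/2$ about an $r$-separated set are disjoint, so $P$ is at most a constant times $r^{-n}$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

Several problems remain.
Above $\frac\pi2$, we have computed the rational homology in all degrees, but the torsion only in degrees at most $n$.
The proof of Proposition~\ref{prop:prime} splits the long exact sequences by adding a dimension to the sphere, and this is not available in higher degrees.

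\begin{question}
What are the groups $H_i(A_p;\F_\ell)$ for $i>n$?
\end{question}

The vanishing argument in Lemma~\ref{lem:vanish} divides by the order of $\Gamma$, so it says nothing about torsion at small primes.

\begin{question}
What is the connectivity of $\avr{S^n}{\frac\pi2}$?
\end{question}

Our upper bound in Theorem~\ref{thm:small} uses a free action of the circle.
For even $n$, Theorem~\ref{thm:rational}(2) shows that rational homology cannot replace it.

\begin{question}
For even $n$, is $\avr{S^n}{r}$ noncontractible for every $r>0$?
A positive answer would extend the upper bound of Theorem~\ref{thm:small} to all spheres.
\end{question}

\begin{thebibliography}{99}

\bibitem{AAF}
M.~Adamaszek, H.~Adams, and F.~Frick.
Metric reconstruction via optimal transport.
\emph{SIAM J. Appl. Algebra Geom.} 2 (2018), 597--619.

\bibitem{AEMM}
H.~Adams, A.~Elchesen, S.~Mallick, and M.~Moy.
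Anti-Vietoris--Rips metric thickenings and Borsuk graphs.
arXiv:2503.08862, 2025.

\bibitem{AFV}
H.~Adams, F.~Frick, and \v{Z}.~Virk.
Vietoris thickenings and complexes have isomorphic homotopy groups.
arXiv:2206.08812, 2022.

\bibitem{BBLSW}
E.~Babson, A.~Bj\"orner, S.~Linusson, J.~Shareshian, and V.~Welker.
Complexes of not $i$-connected graphs.
\emph{Topology} 38 (1999), 271--299.

\bibitem{BBK}
Y.~Baryshnikov, P.~Bubenik, and M.~Kahle.
Min-type Morse theory for configuration spaces of hard spheres.
\emph{Int. Math. Res. Not.} 2014, 2577--2592.

\bibitem{BMMS}
R.~R. Bruner, J.~P. May, J.~E. McClure, and M.~Steinberger.
\emph{$H_\infty$ Ring Spectra and their Applications}.
Lecture Notes in Math. 1176, Springer, 1986.

\bibitem{CLM}
F.~R. Cohen, T.~J. Lada, and J.~P. May.
\emph{The Homology of Iterated Loop Spaces}.
Lecture Notes in Math. 533, Springer, 1976.

\bibitem{tomDieck}
T.~tom Dieck.
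\emph{Algebraic Topology}.
European Mathematical Society, 2008.

\bibitem{Engstrom}
A.~Engstr\"om.
Complexes of directed trees and independence complexes.
\emph{Discrete Math.} 309 (2009), 3299--3309.

\bibitem{Hausmann}
J.-C. Hausmann.
On the Vietoris--Rips complexes and a cohomology theory for metric spaces.
In \emph{Prospects in Topology}, Ann. of Math. Stud. 138 (1995), 175--188.

\bibitem{KallelKaroui}
S.~Kallel and R.~Karoui.
Symmetric joins and weighted barycenters.
\emph{Adv. Nonlinear Stud.} 11 (2011), 117--143.

\bibitem{KKLS}
R.~Kusner, W.~Kusner, J.~C. Lagarias, and S.~Shlosman.
Configuration spaces of equal spheres touching a given sphere: the twelve spheres problem.
arXiv:1611.10297, 2016.

\bibitem{Marshall}
A.~L. Marshall.
Linear configurations of complete graphs $K_4$ and $K_5$ in $\R^3$, and higher dimensional analogs.
arXiv:1403.1850, 2014.

\bibitem{MimuraToda}
M.~Mimura and H.~Toda.
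\emph{Topology of Lie Groups, I and II}.
Transl. Math. Monogr. 91, American Mathematical Society, 1991.

\bibitem{Moy}
M.~Moy.
\emph{Persistence and Simplicial Metric Thickenings}.
PhD thesis, Colorado State University, 2024.

\bibitem{Rankin}
R.~A. Rankin.
The closest packing of spherical caps in $n$ dimensions.
\emph{Proc. Glasgow Math. Assoc.} 2 (1955), 139--144.

\bibitem{Stanley}
R.~P. Stanley.
Some aspects of groups acting on finite posets.
\emph{J. Combin. Theory Ser. A} 32 (1982), 132--161.

\bibitem{Vassiliev}
V.~A. Vassiliev.
Complexes of connected graphs.
In \emph{The Gelfand Mathematical Seminars, 1990--1992}, Birkh\"auser, 1993, 223--235.

\bibitem{Virk}
\v{Z}.~Virk.
A counter-example to Hausmann's conjecture.
\emph{Found. Comput. Math.} 22 (2022), 469--475.

\end{thebibliography}

\end{document}
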